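# A short proof of the variation of the canonical height, with a logarithmic error term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a section of a family of polarized dynamical systems over a curve. We show that its fibral canonical height differs from a Weil height on the base by $O(\log h)$. This implies Ingram's power-saving theorem. It also improves his error terms, from $O(h^{2/3})$ to the optimal $O(h^{1/2})$ in general, and from $O(h^{1/2})$ to $O(\log h)$ over a rational base. The proof consists of one elementary lemma and a telescoping sum, and it treats all base curves at once.

## 1. Introduction

Let $B$ be a smooth projective geometrically irreducible curve over a number field $K$. Let $X$ be a projective variety over $K(B)$, let $L$ be an ample line bundle on $X$, and let $f:X\to X$ satisfy $f^*L\cong L^{\otimes d}$ with $d\ge2$. Let $P\in X(K(B))$, and write $\hat h_f(P)$ for its canonical height over the function field.

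For all but finitely many $t\in B(\overline K)$, these data specialize to a polarized dynamical system $(X_t,f_t,L_t)$ and a point $P_t$, with canonical height $\hat h_{f_t}(P_t)$. Let $h_B$ be a Weil height for a divisor of degree one on $B$, and put
$$H(t)=\max\{2,h_B(t)\}.$$

**Previous results.** Call and Silverman [CS, Theorem 4.1] proved that
$$\hat h_{f_t}(P_t)=\hat h_f(P)h_B(t)+o(h_B(t)).$$
Ingram [I2, Theorem 1] improved the error to $O(H^{2/3})$, and to $O(H^{1/2})$ when $B$ is rational. To my knowledge these are the best general bounds, and Ingram's is the only previous proof of them.

In special cases, $\hat h_{f_t}(P_t)$ is known to be a Weil height on $B$ up to $O(1)$. This is due to Tate [T] for elliptic curves, to Ingram [I1] for polynomials, and to DeMarco and Mavraki [DM] for totally Fatou points of maps of $\mathbb P^1$. See also [GM, MY].

**The result.** We prove the following strengthening of Ingram's theorem.

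> **Theorem.** There is a divisor $D$ on $B_{\overline K}$, with real coefficients and of degree $\hat h_f(P)$, such that
> $$\hat h_{f_t}(P_t)=h_D(t)+O(\log H(t))\tag{1}$$
> for all but finitely many $t\in B(\overline K)$. Consequently,
> $$\hat h_{f_t}(P_t)=\hat h_f(P)h_B(t)+\begin{cases}O\big(H(t)^{1/2}\big)&\text{for every }B,\\ O\big(\log H(t)\big)&\text{if }B\text{ is rational.}\end{cases}\tag{2}$$

**The method.** Ingram compares the height of the $k$-th iterate with a height on $B$ by effective elimination. Over $\mathbb P^1$ he uses an effective Nullstellensatz, Cramer's rule and Gelfond's inequality, and obtains an error $O(d^{2k})$. In positive genus he gives a second argument, using the explicit height bounds for presentations of morphisms in [BG, §2.5], and obtains $O(d^{3k})$. He reduces to $X=\mathbb P^N$ by Fakhruddin's extension theorem. We need none of these tools.

Instead we estimate only the error created in the single step from $k$ to $k+1$, one place at a time. If $t$ is extremely close to a bad fibre, the iterate is governed by its leading term there. Otherwise the trivial estimate is already good enough. Summed over all places, the error is $O(d^k)$. Each term of Tate's telescoping series therefore contributes $O(1)$, and only $O(\log H(t))$ terms matter.

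The divisor $D$ is the one constructed in [I2], and the trivial estimate goes back to [CS]. Comparing iterates with local heights near the bad fibres is the approach taken in the special cases [GM, MY, DM]. The new ingredient is the dichotomy just described, with a threshold depending on $k$. It requires no hypothesis on the dynamics.

## 2. Conventions and standard facts

We may enlarge $K$ and discard finitely many parameters $t$. We do each finitely many times, independently of the iteration index $k$. In particular, the finitely many auxiliary points chosen below, and the zeros and poles of the finitely many auxiliary functions, are taken to be $K$-rational.

Given $t\in B(\overline K)$, the letter $v$ runs over the places of a number field $K'\supseteq K$ with $t\in B(K')$. The absolute value $|\cdot|_v$ extends a standard one on $\mathbb Q$, and $n_v=[K'_v:\mathbb Q_v]/[K':\mathbb Q]$. For a nonzero vector $a$, put
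$$\|a\|_v=\max_i|a_i|_v,\qquad h(a)=\sum_v n_v\log\|a\|_v .$$
The product formula gives $h(a)\ge0$.

An *$M_K$-constant* is a family $c=(c_v)$ of nonnegative real numbers, indexed by the places of $K$, of which only finitely many are nonzero. Its *mass* is $\sum_v n_vc_v$. We also regard $c$ as a function on the places of $K'$, which does not change its mass.

Below, $C$ is a positive number and $c$ is an $M_K$-constant. Each may be enlarged finitely many times. **Neither depends on $k$ or $t$, and no implied constant does.** We often omit $t$ and $v$ from the notation.

For $b\in B(K)$, choose a function $\xi_b$ whose only pole is at $b$, of order $\mu_b\geq 1$. The usual local height (Weil function) for $b$ is
$$\lambda_b(t,v)=\mu_b^{-1}\log^+|\xi_b(t)|_v\ \ge 0,$$
and $h_b(t)=\sum_vn_v\lambda_b(t,v)$ is a Weil height for the divisor $[b]$. We define $h_D$ for real divisors by linearity. Besides functoriality of heights, we use three classical facts.

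* **(W1)** For $g\in K(B)^\times$ there is an $M_K$-constant $c$ with $\big|\log|g(t)|_v+\sum_b\operatorname{ord}_b(g)\lambda_b\big|\le c$ away from the zeros and poles of $g$.
* **(W2)** For $b\ne b'$ there is an $M_K$-constant $c$ with $\min\{\lambda_b,\lambda_{b'}\}\le c$.
* **(N)** We have $h_b=h_B+O(H^{1/2})$. If $B$ is rational, then $h_b=h_B+O(1)$.

The first two are basic properties of Weil functions [L, Chapter 10]. We apply them only to finitely many fixed functions and points. The third is Néron's estimate [BG, §9.3], which is also used in [I2]. Its rational case is just linear equivalence.

By (W1) and (W2), for fixed $g\in K(B)^\times$ and $s\in B(K)$ there is an $M_K$-constant $c$ such that
$$\lambda_s>c\quad\Longrightarrow\quad\big|\log|g(t)|_v+\operatorname{ord}_s(g)\lambda_s\big|\le c.\tag{3}$$

## 3. Proof of the theorem

### Coordinates

Replacing $L$ by a power multiplies all canonical heights by the same integer. We may therefore assume that $X\subseteq\mathbb P^N$, that $L=\mathcal O(1)$, and that every section of $L^{\otimes d}$ is the restriction of a form of degree $d$.

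Then $f$ is given by forms $F=(F_0,\dots,F_N)$ of degree $d$ in $K(B)[Y_0,\dots,Y_N]$ with no common zero on $X$. By the ordinary Nullstellensatz, there are an integer $e\ge d$ and forms $A_{ij}$ of degree $e-d$ such that $Y_i^e\equiv\sum_jA_{ij}F_j$ modulo the ideal of $X$.

Let $p_0\in K(B)^{N+1}$ represent $P$, with one coordinate equal to $1$. Its iterates $p_k=F^k(p_0)$ satisfy
$$p_{k+1}=F(p_k),\qquad p_{k,i}^{\,e}=\sum_jA_{ij}(p_k)\,p_{k+1,j}.\tag{4}$$

Let $S\subset B(K)$ be a nonempty finite set containing the poles of the coordinates of $p_0$ and of the coefficients of $F$ and the $A_{ij}$. By (4) and induction, the vector $p_k$ is regular and nonzero at every point outside $S$. Put
$$m_k(s)=-\min_i\operatorname{ord}_s(p_{k,i}),\qquad D_k=\sum_{s\in S}m_k(s)[s],\qquad\Lambda=\max_{s\in S}\lambda_s .$$
The morphism $B\to\mathbb P^N$ defined by $p_k$ pulls $\mathcal O(1)$ back to $\mathcal O(D_k)$. For $t$ outside a fixed finite set, $F$ specializes to forms defining $f_t$, so $p_k(t)$ represents $f_t^k(P_t)$ for every $k$. By the definition of the canonical heights,
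$$\hat h_f(P)=\lim_{k\to\infty} d^{-k}\deg D_k,\qquad\hat h_{f_t}(P_t)=\lim_{k\to\infty} d^{-k}h(p_k(t)).\tag{5}$$

### The trivial estimate

Take any absolute value, and let $M\ge1$ bound the coefficients of $F$ and the $A_{ij}$. The triangle inequality, applied to the two identities in (4), gives
$$\big|\log\|p_{k+1}\|-d\log\|p_k\|\big|\le\log(\kappa M).\tag{6}$$
Here $\kappa=1$ in the nonarchimedean case, and otherwise $\kappa$ depends only on $N,d,e$.

First apply (6) to the absolute value $\exp(-\operatorname{ord}_s)$ on $K(B)$. This gives
$$|m_{k+1}(s)-d\,m_k(s)|\le C.\tag{7}$$
Hence $m_k(s)=O(d^k)$, and $D=\lim d^{-k}D_k$ exists. By (5), $\deg D=\hat h_f(P)$.

Next evaluate (4) at $t$ and apply (6) to $|\cdot|_v$. The coefficients have poles only in $S$, so by (W1) we may take $\log(\kappa M)\le C\Lambda+c$. Define the local error
$$\varepsilon_k(t,v)=\log\|p_k(t)\|_v-\sum_{s\in S}m_k(s)\lambda_s(t,v).$$
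Using (7) and enlarging $C$, we obtain
$$|\varepsilon_{k+1}-d\,\varepsilon_k|\le C\Lambda+c.\tag{8}$$

This bound is poor only when $t$ is very close to $S$. That case is covered by the following lemma, which we prove in §4.

> **Lemma.** There are $M_K$-constants $\gamma_k$, independent of $t$ and of mass $O(d^k)$, such that $\Lambda>\gamma_k$ implies $|\varepsilon_k|\le\gamma_k$.

### The dichotomy

Fix $t$ and $v$, and put $\beta_k=\gamma_k+\gamma_{k+1}$.

* If $\Lambda\le\beta_k$, then (8) gives $|\varepsilon_{k+1}-d\,\varepsilon_k|\le C\beta_k+c$.
* If $\Lambda>\beta_k$, then the Lemma gives $|\varepsilon_{k+1}-d\,\varepsilon_k|\le d\beta_k$.

In both cases,
$$|\varepsilon_{k+1}-d\,\varepsilon_k|\le(C+d)\beta_k+c.\tag{9}$$

Now consider the global error
$$E_k(t)=\sum_vn_v\varepsilon_k(t,v)=h(p_k(t))-h_{D_k}(t).$$
The right side of (9) has mass $O(d^k)$. For the right side of (8), we have $\sum_vn_v\Lambda\le\sum_{s\in S}h_s(t)=O(H(t))$. Summing each of these two inequalities over $v$ therefore gives
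$$|E_{k+1}(t)-d\,E_k(t)|\ll\min\{d^k,H(t)\}.$$
Also $E_0=O(1)$, since $h(p_0(t))$ and $h_{D_0}(t)$ are Weil heights for the same divisor. By (5),
$$\begin{aligned}\big|\hat h_{f_t}(P_t)-h_D(t)\big|&=\Big|E_0(t)+\sum_{k\ge0}\frac{E_{k+1}(t)-d\,E_k(t)}{d^{k+1}}\Big|\\&\ll1+\sum_{k\ge0}\min\Big\{1,\frac{H(t)}{d^k}\Big\}\ \ll\ \log H(t).\end{aligned}$$
This proves (1). Applying (N) to each point of $S$ gives (2). $\qquad\blacksquare$

## 4. Proof of the Lemma

It suffices to prove the Lemma with $\lambda_s$ in place of $\Lambda$ for each $s\in S$, and then to add the resulting $M_K$-constants. Fix $s\in S$ and a uniformizer $z\in K(B)$ at $s$. Put
$$q_k=z^{m_k(s)}p_k,\qquad a_k=q_k(s)\in K^{N+1}\setminus\{0\}.$$
Thus $q_k$ is regular at $s$, and $a_k$ is the leading coefficient of $p_k$ there.

Choose an integer $\ell$, at least as large as the constant in (7), such that the coefficients of $G=z^\ell F$ are regular at $s$. Then
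$$q_{k+1}=z^{-j_k}G(q_k),\qquad j_k=\ell+d\,m_k(s)-m_{k+1}(s)\in[0,2\ell].\tag{10}$$

**Step 1. Write $q_k$ as a polynomial of controlled size in fixed functions.**

Choose an affine neighbourhood $V$ of $s$ on which $z$, $q_0$ and the coefficients of $G$ are regular, and on which $z$ vanishes only at $s$. Discard the finitely many $t\notin V$. Write $K[V]=K[x_1,\dots,x_r]$, where the $x_i$ are nonzero and vanish at $s$. Each $x_i/z$ is regular on $V$, so
$$x_i/z=R_i(x)\quad\text{for some }R_i\in K[T_1,\dots,T_r].$$

For a polynomial $\Phi$ over $K$, let $\|\Phi\|_v$ be the maximum of the absolute values of its coefficients if $v$ is nonarchimedean, and their sum if $v$ is archimedean. These norms are submultiplicative. For a tuple of polynomials, take the maximum over its entries.

Division by $z$ costs only a fixed factor in these norms. Indeed, if $\Phi(x)$ vanishes at $s$, then $\Phi$ has no constant term. In each monomial of $\Phi$, replace one factor $T_i$ by $R_i$. The resulting polynomial $\Psi$ satisfies
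$$\Psi(x)=\Phi(x)/z,\qquad\|\Psi\|_v\le\|R\|_v\|\Phi\|_v\quad\text{for all }v.\tag{11}$$

Choose a tuple of polynomials $\Phi_0(T)$ with $\Phi_0(x)=q_0$. Choose also a tuple $\widetilde G(T,Y)$ over $K$, homogeneous of degree $d$ in $Y$, with $\widetilde G(x,Y)=G(Y)$.

Suppose that $\Phi_k(x)=q_k$. By (10), the tuple $\widetilde G(T,\Phi_k(T))$ takes the value $z^{j_k}q_{k+1}$ at $T=x$. Since $q_{k+1}$ is regular at $s$, we can apply (11) $j_k$ times to each entry. We obtain a tuple $\Phi_{k+1}$ with
$$\Phi_{k+1}(x)=q_{k+1},\qquad\|\Phi_{k+1}\|_v\le\|R\|_v^{j_k}\,\|\widetilde G\|_v\,\|\Phi_k\|_v^d.$$
By induction, and after enlarging $c$,
$$\log^+\|\Phi_k\|_v\le d^k\big(\log^+\|\Phi_0\|_v+2\ell\log^+\|R\|_v+\log^+\|\widetilde G\|_v\big)\le d^kc_v.\tag{12}$$

**Step 2. Bound the leading coefficient.**

Since $a_k\ne0$, the numbers $\alpha_{k,v}=\big|\log\|a_k\|_v\big|$ form an $M_K$-constant $\alpha_k$. We have $a_k=\Phi_k(0)$ and $h(a_k)\ge0$. So by (12), the mass of $\alpha_k$ is
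$$2\sum_vn_v\log^+\|a_k\|_v-h(a_k)\ \le\ 2d^k\sum_vn_vc_v=O(d^k).$$

**Step 3. Near $s$, the leading coefficient dominates.**

Enlarge $c$ so that $c_v\ge\log2$ at archimedean places. By (3) and (W2), we may also assume that $\lambda_s>c$ implies
$$\big|\log|z(t)|+\lambda_s\big|\le c,\qquad\log\|x(t)\|\le c-\lambda_s,\qquad\lambda_b\le c\ \ (b\in S\setminus\{s\}).\tag{13}$$
Define
$$\gamma_k=\alpha_k+\Big(d^k+2+\sum_{b\in S}|m_k(b)|\Big)c .$$
This has mass $O(d^k)$, by Step 2 and the bound $m_k(b)=O(d^k)$.

Suppose that $\lambda_s>\gamma_k$. Then (13) holds, and in particular $\|x(t)\|<1$. By (12) and (13),
$$\begin{aligned}\|q_k(t)-a_k\|&=\|\Phi_k(x(t))-\Phi_k(0)\|\le\|\Phi_k\|\,\|x(t)\|\\&\le\exp(d^kc+c-\lambda_s)<\exp(-c-\alpha_k)\le\exp(-c)\,\|a_k\|.\end{aligned}$$
Hence the ratio $\|q_k(t)\|/\|a_k\|$ equals $1$ if $v$ is nonarchimedean, and lies in $[\frac12,\frac32]$ if $v$ is archimedean. In both cases,
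$$\big|\log\|q_k(t)\|\big|\le\alpha_k+c.$$
Finally, by the definitions of $q_k$ and $\varepsilon_k$,
$$\varepsilon_k=\log\|q_k(t)\|-m_k(s)\big(\log|z(t)|+\lambda_s\big)-\sum_{b\in S\setminus\{s\}}m_k(b)\lambda_b .$$
So (13) gives $|\varepsilon_k|\le\alpha_k+c+c\sum_{b\in S}|m_k(b)|\le\gamma_k$. $\qquad\blacksquare$

## 5. Sharpness

The exponent $1/2$ in (2) cannot be lowered, for the classical reason that (N) is sharp. Let $B$ be an elliptic curve with Weierstrass coordinate $x$ and a non-torsion point $Q$. Then $h(x(nQ))=2\theta n^2+O(1)$ for some $\theta>0$. Take
$$X=\mathbb P^1,\qquad f(y)=y^2,\qquad P=x,\qquad h_B(t)=\tfrac12h(x(t-Q)).$$
Here $\hat h_f(P)=2$ and $\hat h_{f_t}(P_t)=h(x(t))$. At $t=nQ$ we have $h_B(t)=\theta(n-1)^2+O(1)$, while
$$\hat h_{f_t}(P_t)-\hat h_f(P)h_B(t)=\theta(4n-2)+O(1).$$

Call and Silverman asked whether an estimate of the form (1) holds with error $O(1)$; see the discussion in [DM, §1]. We do not settle that question.
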